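# The Hennessy-Milner Property of Labelled Markov Processes over General Measurable Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple modal logic characterizes state bisimilarity for labelled Markov processes (LMP) over analytic, and even universally measurable, spaces, but not over all measurable spaces. We determine exactly the spaces over which it does: those on which any two random variables with the same law, taken with respect to possibly different probability measures, have a value in common. This condition is also equivalent to the logical characterization of similarity, to the agreement of logical equivalence with bisimilarity by spans, to the existence of semipullbacks over separable processes, and to the extendability of all bimeasures. When it fails, every countable ordinal is the Zhou ordinal of an LMP over the space. We show in ZFC that the theory works on classes that have the usual closure properties and contain nonmeasurable spaces, and that there is no largest such class. Finally, we find the exact set-theoretic strength of the logical characterization for $\mathbf\Pi^1_2$ and $\mathbf\Sigma^1_2$ spaces, and show that for $\mathbf\Sigma^1_3$ spaces it is equiconsistent with an inaccessible cardinal.

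## 1. Introduction

A labelled Markov process is a probabilistic transition system whose states form a measurable space. The basic theorem about these systems is of Hennessy-Milner type. Under suitable hypotheses, two states are bisimilar exactly when they satisfy the same formulas of the logic $\mathcal L$ given by

$$\phi ::= \top \mid \phi_1\wedge\phi_2 \mid \langle a\rangle_{>q}\phi .$$

The hypotheses concern the state space, and they have been weakened several times. Desharnais, Edalat and Panangaden [4] proved the theorem for analytic spaces, using Edalat's construction of semipullbacks [7], later improved by Doberkat [6]. Similarity is characterized by adding disjunction to the logic [5, 8]. Pachl and Sánchez Terraf [18] obtained semipullbacks for universally measurable spaces. They list among the main problems of the area that of finding conditions under which bisimilarity is transitive and follows from behavioral equivalence.

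Some condition is needed. Over a general space the logic characterizes only *event* bisimilarity [3], and Sánchez Terraf [20] used a nonmeasurable set to separate this relation from *state* bisimilarity. Zhou [26] measured the gap by a transfinite iteration. Moroni and Sánchez Terraf [13] called its length the *Zhou ordinal* and built separable processes with arbitrarily large countable Zhou ordinals. In [14] they separated several further notions of bisimilarity. These works give sufficient conditions and counterexamples, but they do not locate the boundary between them.

In this paper we locate it. Say that a measurable space $X$ has the *common value property* if, for all probability measures $\mu,\nu$ on $X$ and all measurable $f,g:X\to\mathbb R$,

$$f_*\mu=g_*\nu\quad\Longrightarrow\quad f(X)\cap g(X)\neq\varnothing .$$

Our main result, Theorem 4.7, is a dichotomy for arbitrary measurable spaces. If $X$ has this property, then both logical characterizations and the semipullback theorem hold over $X$. If it does not, then all of them fail over $X$, and every countable Zhou ordinal occurs there. In particular these theorems are equivalent to one another, space by space, and the mechanism of the counterexample in [20] is the only way in which they can fail. We also characterize the classes of spaces on which bisimilarity by spans is transitive.

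The main step is to pass from a single common value to couplings. Marczewski and Ryll-Nardzewski [12] showed that a finitely additive coupling is countably additive when one marginal is compact. Perfectness is the exact condition when the other marginal is arbitrary (Pachl [17]). We give an exact condition for a fixed pair of measures, neither of which need be perfect. The proof uses a random selection of the kind introduced by Aumann, Katznelson, Radner, Rosenthal and Weiss [1] to purify mixed strategies, and it is related to Sudakov's work on doubly stochastic measures [25].

Section 2 fixes terminology. Section 3 contains the measure theory, and Section 4 proves the dichotomy. Section 5 applies the criterion to discrete, nonmeasurable and projective spaces. Section 6 lists some remaining questions.

## 2. Preliminaries

We work in ZFC. Measures are finite, nonnegative and countably additive. The $\sigma$-algebra of a space $X$ is $\Sigma_X$. We write $f_*\mu$ for the law of $f$ under $\mu$, $\mu|A$ for the measure $\mu(\,\cdot\cap A)$, and $\|\cdot\|$ for the total variation norm.

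Let $C=2^\omega$, with cylinders $[s]$ and coin-tossing measure $\mathfrak m$. By the Borel isomorphism theorem, it makes no difference whether our random variables take values in $C$ or in another uncountable standard Borel space. A space is *separable* if it is countably generated and separates points, or equivalently if it is isomorphic to a subspace of $C$. See [11] for descriptive set theory.

Let $\mu$ be a measure on a standard Borel space $Z$. A set $X\subseteq Z$ is *$\mu$-thick* if it meets every Borel set of positive measure. In that case $B\cap X\mapsto\mu(B)$ is a measure on $X$. Every measure on $X$ arises in this way from a unique $\mu$, and we identify the two. Every measurable map $X\to C$ extends to a Borel map on $Z$.

An *LMP over $X$* consists of a countable set of labels and, for each label $a$, a family of subprobability measures $\tau_a(x)=\tau_a(x,\cdot)$ on $X$ such that $x\mapsto\tau_a(x,A)$ is measurable for all $A\in\Sigma_X$. The formula $\langle a\rangle_{>q}\phi$, where $q\in\mathbb Q\cap[0,1]$, holds at $x$ if $\tau_a(x,[\![\phi]\!])>q$. The logic $\mathcal L_\vee$ is $\mathcal L$ with binary disjunction added.

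A $\sigma$-algebra $\Lambda\subseteq\Sigma_X$ is *stable* if $\tau_a(\cdot,A)$ is $\Lambda$-measurable for all $a$ and all $A\in\Lambda$. Such a $\Lambda$ contains $[\![\phi]\!]$ for every $\phi\in\mathcal L_\vee$. *Event bisimilarity* $\sim_e$ is the relation of satisfying the same formulas of $\mathcal L$ [3], also called *logical equivalence*.

Given a relation $R$, a set $A$ is *$R$-closed* if $x\in A$ and $x\mathrel Ry$ imply $y\in A$. Let $\Sigma(R)$ be the family of measurable $R$-closed sets, and put

$$\mathcal O(R)=\{(x,y)\mid \tau_a(x,A)=\tau_a(y,A)\text{ for all }a\text{ and all }A\in\Sigma(R)\}.$$

A *state bisimulation* is a symmetric $R$ with $R\subseteq\mathcal O(R)$. The largest one is *state bisimilarity* $\sim_s$, and it is contained in $\sim_e$. The process has the *Hennessy-Milner property* if ${\sim_s}={\sim_e}$.

Put $R_0={\sim_e}$ and $R_{\alpha+1}=\mathcal O(R_\alpha)$, and take intersections at limits. These relations decrease to $\sim_s$ [26, 13]. The *Zhou ordinal* $\mathfrak Z(\mathbb S)$ of a process $\mathbb S$ is the least $\alpha$ with $R_{\alpha+1}=R_\alpha$. Thus the Hennessy-Milner property says that $\mathfrak Z(\mathbb S)=0$.

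A *simulation* is a preorder $R$ such that $x\mathrel Ry$ implies $\tau_a(x,A)\le\tau_a(y,A)$ for all $a$ and all $A\in\Sigma(R)$. By induction on formulas, a simulation is contained in the *logical preorder* $\preceq$, where $x\preceq y$ means that $y$ satisfies every formula of $\mathcal L_\vee$ that $x$ does. We say that $\mathcal L_\vee$ *characterizes similarity* if $\preceq$ is itself a simulation.

A *zigzag* $k:\mathbb S\to\mathbb S'$ is a measurable map with $k_*\tau_a(x)=\tau'_a(k(x))$ for all $a$ and $x$. The states $x$ and $k(x)$ then satisfy the same formulas. States $x$ of $\mathbb S$ and $y$ of $\mathbb S'$ are *span bisimilar* if there are an LMP $\mathbb W$, zigzags $k:\mathbb W\to\mathbb S$ and $k':\mathbb W\to\mathbb S'$, and a state $w$ with $k(w)=x$ and $k'(w)=y$. A *semipullback* of a cospan $\mathbb S\to\mathbb T\leftarrow\mathbb S'$ of surjective zigzags is a completion of it to a commutative square of surjective zigzags.

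**Example 2.1.** Suppose that $V\subseteq C$ and $C\setminus V$ are both $\mathfrak m$-thick. The sum $V\oplus(C\setminus V)$ carries two copies of $\mathfrak m$, one on each summand. The natural map to $C$ has the same law under both, although it sends the summands to disjoint sets. This is the configuration behind the counterexample in [20].

## 3. Compatible measures

**Definition 3.1.** Measures $\mu$ on $X$ and $\nu$ on $Y$ are *compatible* if $f_*\mu\perp g_*\nu$ whenever $f:X\to C$ and $g:Y\to C$ are measurable maps with disjoint ranges. The spaces $X$ and $Y$ are *compatible* if every measure on $X$ is compatible with every measure on $Y$.

By part (2) of the next lemma, $X$ has the common value property if and only if it is compatible with itself. Part (3) finds a version of Example 2.1 inside every space that lacks the property.

**Lemma 3.2.**

1. Let $\mu,\nu$ be compatible, and let $f:X\to C$, $g:Y\to C$, $A\subseteq X$ and $B\subseteq Y$ be measurable. If $f(A)\cap g(B)=\varnothing$, then $f_*(\mu|A)\perp g_*(\nu|B)$. In particular, measurable subspaces of compatible spaces are compatible.
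2. The spaces $X$ and $Y$ are incompatible if and only if there are probability measures $\mu,\nu$ on them and measurable maps $f,g$ into $C$ with disjoint ranges and $f_*\mu=g_*\nu$. This common law is atomless.
3. If $X$ lacks the common value property, there are a measurable $h:X\to C$, disjoint $A,B\in\Sigma_X$ with $h(A)\cap h(B)=\varnothing$, and probability measures $\mu,\nu$ concentrated on $A,B$ respectively, such that $h_*\mu=h_*\nu$. This law is atomless.

*Proof.* (1) Let $f'$ be $0^\frown f$ on $A$ and the constant $1000\ldots$ elsewhere. Let $g'$ be $0^\frown g$ on $B$ and the constant $111\ldots$ elsewhere. Their ranges are disjoint, so $f'_*\mu\perp g'_*\nu$. Now restrict both laws to $[0]$.

(2) Suppose that $f,g$ have disjoint ranges and $f_*\mu\not\perp g_*\nu$. Take a probability measure $\rho$ that is absolutely continuous with respect to both laws. Multiply $\mu$ by the density $(d\rho/df_*\mu)\circ f$, and $\nu$ by $(d\rho/dg_*\nu)\circ g$. Both laws become $\rho$. An atom of $\rho$ would lie in both ranges. The converse is immediate.

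(3) Take $f,g,\mu,\nu$ as in (2), with $Y=X$. Since $f(x)\ne g(x)$ for all $x$, there are $n\in\omega$ and $i<2$ such that
$$B=\{x\mid g(x)(n)=i\ne f(x)(n)\}$$
has positive $\nu$-measure. Put $A=\{x\mid f(x)(n)=i\}$, and let $h$ be $f$ on $A$ and $g$ elsewhere. Then $A\cap B=\varnothing$, $h(A)\cap h(B)=\varnothing$, and $0\ne h_*(\nu|B)\le h_*(\mu|A)$. Reweight $\mu|A$ and $\nu|B$ as in (2). ∎

Compatibility speaks only about equations $f(x)=g(y)$. To reach arbitrary relations between $x$ and $y$, we look for graphs of functions inside them.

For a measure $\kappa$ on $C\times C$, let $\kappa_1,\kappa_2$ be its marginals. Let $\kappa^v$ be the conditional distribution of the first coordinate, given that the second is $v$. Call $\kappa$ *diffuse* if $\kappa^v$ is atomless for $\kappa_2$-almost every $v$. If $\kappa'\ll\kappa$, then $(\kappa')^v\ll\kappa^v$ for $\kappa'_2$-almost every $v$, so diffuseness passes from $\kappa$ to $\kappa'$.

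The following lemma makes one bit of $v$ a function of $u$. Its proof adapts the random purification idea of [1].

**Lemma 3.3.** Let $\kappa$ be a diffuse probability measure on $C\times C$, let $D\subseteq C$ be Borel, and let $\varepsilon>0$. There are a Borel set $E\subseteq C$ and a probability measure $\kappa'\ll\kappa$, concentrated on $\{(u,v)\mid u\in E\Leftrightarrow v\in D\}$, such that $\kappa'_1=\kappa_1$ and $\|\kappa'_2-\kappa_2\|<\varepsilon$.

*Proof.* Let $p:C\to[0,1]$ be a Borel density of $\kappa(\,\cdot\times D)$ with respect to $\kappa_1$. Put $b(u,v)=p(u)$ if $v\in D$, and $b(u,v)=1-p(u)$ otherwise. Then $b>0$ holds $\kappa$-almost everywhere. Choose $0<\delta<1$ with $\kappa(b<\delta)<\varepsilon/4$.

Fix $m$, and let $\theta=(\theta_s)_{s\in2^m}$ be independent random variables, uniformly distributed on $(0,1)$. Define $E_\theta=\{u\mid\theta_{u\restriction m}<p(u)\}$ and

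$$w_\theta(u,v)=\begin{cases}1/b(u,v)&\text{if }u\in E_\theta\Leftrightarrow v\in D,\\ 0&\text{otherwise.}\end{cases}$$

In the first case $b(u,v)>0$, because $p>0$ on $E_\theta$ and $p<1$ off $E_\theta$. For every Borel $A$,

$$\int_{A\times C}w_\theta\,d\kappa=\int_{A\cap E_\theta}\frac pp\,d\kappa_1+\int_{A\setminus E_\theta}\frac{1-p}{1-p}\,d\kappa_1=\kappa_1(A).$$

So $w_\theta\kappa$ is a probability measure with first marginal $\kappa_1$, and it is concentrated on the required set. For its second marginal we have

$$\|(w_\theta\kappa)_2-\kappa_2\|=\int\Big|\int(w_\theta(u,v)-1)\,d\kappa^v(u)\Big|\,d\kappa_2(v).\tag{1}$$

We estimate the expectation of (1) over $\theta$. If $b(u,v)>0$, then $w_\theta(u,v)$ equals $1/b(u,v)$ with probability $b(u,v)$, so it has mean $1$. The region $\{b<\delta\}$ therefore contributes at most $2\kappa(b<\delta)<\varepsilon/2$.

For fixed $v$, the rest of the inner integral is $\sum_{s\in2^m}\xi_s$, where $\xi_s$ is the integral over $\{u\in[s]\mid b(u,v)\ge\delta\}$. Each $\xi_s$ depends only on $\theta_s$, has mean zero, and satisfies $|\xi_s|\le\kappa^v([s])/\delta$. By independence and the Cauchy-Schwarz inequality, the expectation of (1) is less than

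$$\frac\varepsilon2+\frac1\delta\int\Big(\sum_{s\in2^m}\kappa^v([s])^2\Big)^{1/2}d\kappa_2(v).$$

As $m\to\infty$, the sum decreases to the $\kappa^v\times\kappa^v$-measure of the diagonal, which is zero for almost every $v$. By dominated convergence, the bound is below $\varepsilon$ for large $m$. Some value of $\theta$ then gives the required $E=E_\theta$ and $\kappa'=w_\theta\kappa$. ∎

**Lemma 3.4.** Let $\lambda$ be a measure on $C\times C$ and let $K$ be closed with $\lambda(K)>0$. After possibly interchanging the two coordinates, there are a Borel set $D\subseteq C$ and a Borel map $h:C\to C$ such that

$$(u,h(u))\in K\text{ for all }u\in D,\qquad h_*(\lambda_1|D)\not\perp\lambda_2 .$$

*Proof.* Let $\kappa$ be the normalization of $\lambda|K$.

Suppose first that $\kappa$ is not diffuse. The Borel set $\{(u,v)\in K\mid\kappa^v(\{u\})>0\}$ has positive measure, and its section at each $v$ is countable. By the Lusin-Novikov theorem [11, 18.10], it contains a Borel graph $\{(h(v),v)\mid v\in D\}$ of positive $\lambda$-measure. Restrict $\lambda$ to this graph. The first marginal of the restriction is nonzero and lies below both $\lambda_1$ and $h_*(\lambda_2|D)$. This is the conclusion with the coordinates interchanged.

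Suppose now that $\kappa$ is diffuse, and put $\pi_0=\kappa$. Apply Lemma 3.3 to $\pi_n$, the set $\{v\mid v(n)=1\}$ and $\varepsilon=2^{-n}$ to obtain $E_n$ and $\pi_{n+1}$. Define $h(u)(n)=\chi_{E_n}(u)$. Each $\pi_n$ has first marginal $\kappa_1$ and is concentrated on

$$\{(u,v)\in K\mid v\restriction n=h(u)\restriction n\}.\tag{2}$$

Hence, for $\kappa_1$-almost every $u$, the point $h(u)$ is a limit of points $v$ with $(u,v)\in K$. Since $K$ is closed, the Borel set $D=\{u\mid(u,h(u))\in K\}$ has $\kappa_1$-measure one.

The second marginals $\nu_n$ of the $\pi_n$ are absolutely continuous with respect to $\lambda_2$ and form a Cauchy sequence in norm. So they converge to a probability measure $\nu_\infty\ll\lambda_2$. By (2), $h_*\kappa_1([s])=\nu_n([s])$ whenever $n\ge|s|$, and thus $h_*\kappa_1=\nu_\infty$. Since $\kappa_1\ll\lambda_1|D$, the measure $\nu_\infty$ is absolutely continuous with respect to both $h_*(\lambda_1|D)$ and $\lambda_2$. ∎

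A *bimeasure* on $X\times Y$ is a function $\Phi:\Sigma_X\times\Sigma_Y\to[0,\infty)$ that is a measure in each argument. Its marginals are $\Phi(\cdot,Y)$ and $\Phi(X,\cdot)$. It *extends* if some measure on $\Sigma_X\otimes\Sigma_Y$ gives each rectangle $A\times B$ the mass $\Phi(A,B)$.

For measurable $f:X\to C$, let $\mu(A\mid f):C\to[0,1]$ denote a density of $f_*(\mu|A)$ with respect to $f_*\mu$.

**Theorem 3.5.** For measures $\mu$ on $X$ and $\nu$ on $Y$, the following are equivalent.

1. $\mu$ and $\nu$ are compatible.
2. Every bimeasure whose marginals are at most $\mu$ and $\nu$ extends.
3. For all measurable $f:X\to C$ and $g:Y\to C$, and every measure $\lambda$ on $C\times C$ with $\lambda_1\le f_*\mu$ and $\lambda_2\le g_*\nu$, there is a measure $\tilde\lambda$ on $X\times Y$ such that
$$\tilde\lambda(A\times B)=\int\mu(A\mid f)(u)\,\nu(B\mid g)(v)\,d\lambda(u,v).\tag{3}$$

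The measure in (3) satisfies $(f\times g)_*\tilde\lambda=\lambda$, and its marginals are at most $\mu$ and $\nu$. The first marginal equals $\mu$ if $\lambda_1=f_*\mu$, and likewise for the second.

*Proof.* The final assertions follow by evaluating (3) on the rectangles $f^{-1}(D)\times g^{-1}(D')$, $A\times Y$ and $X\times B$.

$1\Rightarrow2$. Such a bimeasure $\Phi$ defines a finitely additive measure, also written $\Phi$, on the algebra generated by the measurable rectangles. By Carathéodory's theorem, it suffices to show that a decreasing sequence $Q_n$ in this algebra with $\inf_n\Phi(Q_n)>0$ has nonempty intersection.

Countably many rectangles occur in the $Q_n$. Let the coordinates of $f:X\to C$ and $g:Y\to C$ be the characteristic functions of their sides. Then $Q_n=(f\times g)^{-1}(K_n)$ for clopen sets $K_n$, which we may take to be decreasing.

By compactness, the set function $U\mapsto\Phi((f\times g)^{-1}(U))$ on clopen sets extends to a measure $\lambda$ on $C\times C$. The marginals of $\lambda$ agree with $f_*\Phi(\cdot,Y)$ and $g_*\Phi(X,\cdot)$ on clopen sets, hence on all Borel sets. Thus $\lambda_1\le f_*\mu$ and $\lambda_2\le g_*\nu$. Moreover $K=\bigcap_nK_n$ has positive measure.

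Apply Lemma 3.4. By symmetry we may assume that the coordinates are not interchanged. With $A=f^{-1}(D)$ we have
$$(h\circ f)_*(\mu|A)\ge h_*(\lambda_1|D),$$
so this measure is not singular to $g_*\nu$. Lemma 3.2(1) gives $x\in A$ and $y\in Y$ with $h(f(x))=g(y)$. Then $(f(x),g(y))\in K$, and so $(x,y)\in\bigcap_nQ_n$.

$2\Rightarrow3$. The right side of (3) is a bimeasure whose marginals are at most $\mu$ and $\nu$.

$3\Rightarrow1$. Suppose that $f,g$ have disjoint ranges. Let $\lambda$ be the copy on the diagonal of the measure $f_*\mu\wedge g_*\nu$. Then $\tilde\lambda$ is concentrated on $\{(x,y)\mid f(x)=g(y)\}$, which is empty. Hence $\lambda=0$. ∎

## 4. The Hennessy-Milner property

We begin with the consequences of compatibility.

**Proposition 4.1.** Let $\mathbb S,\mathbb S'$ be LMP with the same labels over compatible spaces $X,Y$. Let $f:X\to C$ and $g:Y\to C$ be measurable, and put $P=\{(x,y)\mid f(x)=g(y)\}$. Suppose that
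$$f_*\tau_a(x)=g_*\tau'_a(y)\quad\text{for all }a\text{ and all }(x,y)\in P.$$
Then there is an LMP over $P$ for which both projections are zigzags.

*Proof.* The set $P$ is measurable in $X\times Y$. Given $a$ and $(x,y)\in P$, apply Theorem 3.5 to $\tau_a(x)$, $\tau'_a(y)$ and the copy of their common law on the diagonal. We obtain a measure $\sigma_a(x,y)$ concentrated on $P$, with marginals $\tau_a(x)$ and $\tau'_a(y)$.

It remains to check measurability in $(x,y)$. By (3) and bounded martingale convergence,

$$\sigma_a(x,y)(A\times B)=\lim_n\sum_{s\in2^n}\frac{\tau_a\big(x,A\cap f^{-1}([s])\big)\;\tau'_a\big(y,B\cap g^{-1}([s])\big)}{\tau_a\big(x,f^{-1}([s])\big)},$$

where terms with zero denominator are omitted. This is a measurable function of $(x,y)$. Dynkin's $\pi$-$\lambda$ theorem extends measurability from rectangles to all measurable sets. ∎

**Corollary 4.2.** Let $\mathbb S,\mathbb S'$ be LMP with the same labels over compatible spaces.

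1. Logical equivalence between their states carries an LMP for which both projections are zigzags. In particular, logically equivalent states are span bisimilar.
2. Every cospan $\mathbb S\to\mathbb T\leftarrow\mathbb S'$ of surjective zigzags with $\mathbb T$ separable has a semipullback, carried by the set-theoretic pullback.

*Proof.* (1) Enumerate $\mathcal L$ as $\{\phi_n\}$, and let $f$ and $g$ record the truth values of the $\phi_n$ in the two processes. If $f(x)=g(y)$, then $\tau_a(x,[\![\phi]\!])=\tau'_a(y,[\![\phi]\!])$ for all $a$ and $\phi$. The logic contains $\top$ and is closed under conjunction. So the two laws agree on the sets $\{u\mid u(n)=1\text{ for all }n\in F\}$ with $F$ finite. These form a generating $\pi$-system containing $C$, and Proposition 4.1 applies.

(2) Compose the two zigzags with an embedding of the state space of $\mathbb T$ into $C$, and apply Proposition 4.1. The projections are onto because the given zigzags are. ∎

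For similarity we use Strassen's theorem [24] in its order form [10]. Order $C$ coordinatewise. If two measures $\rho,\rho'$ on $C$ have the same total mass and $\rho(U)\le\rho'(U)$ for every clopen upper set $U$, then they are the marginals of a measure concentrated on $\{(u,v)\mid u\le v\}$. Clopen upper sets suffice here because every closed upper set is a decreasing intersection of them.

**Proposition 4.3.** If $X$ has the common value property, then every LMP over $X$ has the Hennessy-Milner property, and $\mathcal L_\vee$ characterizes similarity on it.

*Proof.* By Corollary 4.2(1), the relation $\sim_e$ carries an LMP whose projections $k,k'$ are zigzags. If $A\in\Sigma(\sim_e)$, then $k^{-1}(A)=k'^{-1}(A)$. Hence $\tau_a(x,A)=\tau_a(y,A)$ whenever $x\sim_ey$, and $\sim_e$ is a state bisimulation.

Now let $e:X\to C$ record the truth values of the formulas of $\mathcal L_\vee$, so that $x\preceq y$ means $e(x)\le e(y)$. Fix $x\preceq y$ and a label $a$, and put $\mu=\tau_a(x)$ and $\nu=\tau_a(y)$. The preimage under $e$ of a nonempty clopen upper set is the extension of a formula, so $e_*\mu\le e_*\nu$ on such sets.

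The least point $\bar0$ of $C$ is not in the range of $e$, because $\top$ holds everywhere. Apply Strassen's theorem to
$$e_*\mu+(\nu(X)-\mu(X))\,\delta_{\bar0}\qquad\text{and}\qquad e_*\nu,$$
and discard the mass on $\{\bar0\}\times C$. This gives a measure $\lambda$ on $\{u\le v\}$ with $\lambda_1=e_*\mu$ and $\lambda_2\le e_*\nu$.

Theorem 3.5 lifts $\lambda$ to a measure $\tilde\lambda$ concentrated on $\preceq$, with first marginal $\mu$ and second marginal at most $\nu$. For $A\in\Sigma(\preceq)$ we conclude that
$$\mu(A)=\tilde\lambda(A\times X)\le\tilde\lambda(X\times A)\le\nu(A).\qquad∎$$

We turn to the other side of the dichotomy. The next construction adapts the processes $\mathbb S(\beta)$ of [13, Section 5], which live on specially chosen spaces, to a space given in advance.

**Proposition 4.4.** If $X$ lacks the common value property, then for every $\beta<\omega_1$ there is an LMP $\mathbb S_\beta$ over $X$ with $\mathfrak Z(\mathbb S_\beta)=\beta$.

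*Proof.* Take $h,A,B,\mu,\nu$ from Lemma 3.2(3). Since $h_*\mu$ is atomless, there are pairwise disjoint Borel sets $D_\eta\subseteq C$, for $\eta\le\beta$, of positive $h_*\mu$-measure. Put
$$G_\eta=(A\cup B)\cap h^{-1}(D_\eta),\qquad A_\eta=A\cap G_\eta,$$
and let $\mu_\eta,\nu_\eta$ be the normalized restrictions of $\mu,\nu$ to $G_\eta$. Then:

- (a) $h_*\mu_\eta=h_*\nu_\eta$, and this law is atomless;
- (b) $\mu_\eta(A_\eta)=1$ and $\nu_\eta(A_\eta)=0$;
- (c) if $x\in A_\eta$, $y\in G_\eta$ and $h(x)=h(y)$, then $y\in A_\eta$.

For $0<\eta\le\beta$, choose ordinals $\alpha_n(\eta)<\eta$ as follows. If $\eta=\zeta+1$, they all equal $\zeta$. If $\eta$ is a limit, they increase strictly to $\eta$.

We use the labels $\ell_\eta$ for $\eta\le\beta$, the pairs $(n,i)\in\omega\times2$, and the numbers $n\in\omega$. The nonzero transitions are

$$\begin{aligned}
\tau_{\ell_\eta}(x)&=\mu&&\text{if }x\in G_\eta,\\
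\tau_{(n,i)}(x)&=\mu&&\text{if }x\in G_0\text{ and }h(x)(n)=i,\\
\tau_n(x)&=\mu_{\alpha_n(\eta)}&&\text{if }x\in G_\eta,\ \eta>0\text{ and }h(x)(n)=0,\\
\tau_n(x)&=\nu_{\alpha_n(\eta)}&&\text{if }x\in G_\eta,\ \eta>0\text{ and }h(x)(n)=1.
\end{aligned}$$

Each kernel is constant on the pieces of a countable measurable partition, so this defines an LMP.

Put $J(0,\xi)=\omega$, and $J(\eta,\xi)=\{n\mid\alpha_n(\eta)<\xi\}$ for $\eta>0$. This set is $\omega$ when $\eta\le\xi$ and finite when $\eta>\xi$.

*Claim.* $x\mathrel{R_\xi}y$ if and only if either both states lie outside $\bigcup_\eta G_\eta$, or they lie in the same $G_\eta$ and $h(x),h(y)$ agree on $J(\eta,\xi)$.

For $\xi=0$, let $\Lambda$ be generated by the $G_\eta$ and the sets $\{x\in G_0\mid h(x)(n)=i\}$. These are the extensions of $\langle\ell_\eta\rangle_{>0}\top$ and $\langle(n,i)\rangle_{>0}\top$. By (a), $\mu_\eta$ and $\nu_\eta$ agree on $\Lambda$, so $\Lambda$ is stable. Hence $\Lambda$ is the $\sigma$-algebra generated by the formulas, and the claim holds for $\xi=0$.

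Assume the claim for $\xi$. If $\gamma\le\xi$, then $A_\gamma\in\Sigma(R_\xi)$ by (c), so $\mu_\gamma$ and $\nu_\gamma$ differ on $\Sigma(R_\xi)$ by (b). If $\gamma>\xi$, every $R_\xi$-closed set meets $G_\gamma$ in a set $G_\gamma\cap h^{-1}(U)$ with $U$ clopen. In this case $\mu_\gamma$ and $\nu_\gamma$ agree on $\Sigma(R_\xi)$ by (a).

Now $R_{\xi+1}\subseteq R_0$, and $R_0$-related states can have different transitions only for a label $n$, and only when they lie in some $G_\eta$ with $\eta>0$. By the preceding paragraph, two such states are $R_{\xi+1}$-related exactly when $h(x)(n)=h(y)(n)$ for all $n$ with $\alpha_n(\eta)\le\xi$. This is the claim for $\xi+1$. The limit case follows by taking intersections.

The claim gives $R_{\beta+1}=R_\beta$. For $\xi<\beta$, the set $G_\beta$ has finitely many $R_\xi$-classes, whereas by (a) it has infinitely many $R_\beta$-classes. Therefore $\mathfrak Z(\mathbb S_\beta)=\beta$. ∎

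**Corollary 4.5.** The logic $\mathcal L_\vee$ does not characterize similarity on $\mathbb S_1$.

*Proof.* By (a), there are $x,y\in G_1$ and $n$ with $h(x)(n)=0$ and $h(y)(n)=1$. The stable $\sigma$-algebra $\Lambda$ does not separate them, so $x\preceq y$. The formulas $\langle(m,i)\rangle_{>0}\top$, together with (c), show that $A_0$ is $\preceq$-closed. But $\tau_n(x,A_0)=1$ and $\tau_n(y,A_0)=0$. ∎

**Proposition 4.6.**

1. If $X$ lacks the common value property, there are LMP $\mathbb S,\mathbb S'$ over $X$ with surjective zigzags onto the same separable LMP, such that no state of $\mathbb S$ is span bisimilar to a state of $\mathbb S'$.
2. If $X$ and $Y$ are incompatible, there are LMP over $X$ and $Y$, zigzags $e,e'$ from them to one LMP over $C$, and states $x_0,y_0$ with $e(x_0)=e'(y_0)$ that are not span bisimilar.

*Proof.* Let $Z=C\oplus\{*\}$, a space isomorphic to $C$. Given a measurable $e:X\to Z$ and a probability measure $\mu$ on $X$, define an LMP $\mathbb M(e,\mu)$ over $X$ as follows. Put $\tau_\infty(x)=\mu$ for all $x$. Put $\tau_{(n,i)}(x)=\mu$ if $e(x)\in C$ and $e(x)(n)=i$, and $\tau_{(n,i)}(x)=0$ otherwise.

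The map $e$ is a zigzag to $\mathbb M(\mathrm{id}_Z,e_*\mu)$, and also onto the corresponding process over $e(X)$. The total masses of the transitions at $x$ determine $e(x)$. Hence any zigzags $k:\mathbb W\to\mathbb M(e,\mu)$ and $k':\mathbb W\to\mathbb M(e',\nu)$ satisfy

$$e\circ k=e'\circ k'.\tag{4}$$

(1) Take the data of Lemma 3.2(3), and let $e$ be $h$ on $A\cup B$ and $*$ elsewhere. Both $\mathbb M(e,\mu)$ and $\mathbb M(e,\nu)$ map onto the same process over $e(X)$. Since $A=e^{-1}(e(A))$, equation (4) gives $k^{-1}(A)=k'^{-1}(A)$ for every span. The $\infty$-transition of any state of $\mathbb W$ would then give $1=\mu(A)=\nu(A)=0$.

(2) Take the data of Lemma 3.2(2) and any states $x_0\in X$ and $y_0\in Y$. Obtain $e$ from $f$ by changing its value to $*$ on the null set $f^{-1}(\{f(x_0)\})$. Obtain $e'$ from $g$ and $y_0$ in the same way. Then $e_*\mu=e'_*\nu$ and $e(x_0)=e'(y_0)=*$.

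The only common value of $e$ and $e'$ is $*$. By (4), the map $k$ of any span sends all of $\mathbb W$ into the $\mu$-null set $e^{-1}(\{*\})$. This contradicts the zigzag condition for the label $\infty$, unless $\mathbb W$ is empty. ∎

We can now state the dichotomy.

**Theorem 4.7.** For every measurable space $X$, the following are equivalent.

1. $X$ has the common value property.
2. Every LMP over $X$ has the Hennessy-Milner property.
3. Some countable ordinal is not the Zhou ordinal of any LMP over $X$.
4. $\mathcal L_\vee$ characterizes similarity on every LMP over $X$.
5. Logically equivalent states of any two LMP over $X$ are span bisimilar.
6. Every cospan of surjective zigzags from two LMP over $X$ to a separable LMP has a semipullback.
7. Every bimeasure on $X\times X$ extends.

*Proof.* Items 1 and 7 are equivalent by Theorem 3.5. Item 1 implies 2 and 4 by Proposition 4.3, and it implies 5 and 6 by Corollary 4.2. Clearly 2 implies 3. If 1 fails, then 3 fails by Proposition 4.4, 4 fails by Corollary 4.5, and 5 and 6 fail by Proposition 4.6(1). ∎

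The separability assumption in item 6 cannot be dropped. The last example of [18] is a cospan with no semipullback, and on its state spaces every real random variable has countable range.

**Corollary 4.8.** Let $\mathcal K$ be a class of measurable spaces containing $C$. The following are equivalent for states of LMP over members of $\mathcal K$.

1. Span bisimilarity is transitive.
2. Span bisimilarity coincides with logical equivalence.
3. Any two members of $\mathcal K$, equal or not, are compatible.

If $\mathcal K$ is closed under binary sums, these conditions hold if and only if every LMP over a member of $\mathcal K$ has the Hennessy-Milner property.

*Proof.* Corollary 4.2 gives $3\Rightarrow2$, and $2\Rightarrow1$ is clear. Every state is span bisimilar to its image under a zigzag, so Proposition 4.6(2) gives $1\Rightarrow3$. For the last statement use Theorem 4.7 and Lemma 3.2(1): if $X\oplus Y$ has the common value property, then $X$ and $Y$ are compatible. ∎

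## 5. The examples

A measure $\mu$ on $X$ is *perfect* if the range of every measurable $f:X\to C$ contains a Borel set of full $f_*\mu$-measure. Such a measure is clearly compatible with every measure. All measures on a universally measurable subset of a Polish space are perfect, so Theorem 4.7 recovers the known positive results. We now consider spaces that those results do not cover.

The criterion applies without separability, and it shows that even discrete $\sigma$-algebras raise a set-theoretic question.

**Proposition 5.1.** The space $(X,\mathcal P(X))$ has the common value property if and only if it carries no atomless probability measure. Consequently, all LMP with discrete $\sigma$-algebras have the Hennessy-Milner property if and only if Lebesgue measure has no extension to $\mathcal P([0,1])$.

*Proof.* If the property fails, Lemma 3.2(2) gives a probability measure under which some random variable has an atomless law. That measure is itself atomless.

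Conversely, let $\mu$ be an atomless probability measure on $\mathcal P(X)$, and let $f:X\to[0,1]$ have Lebesgue measure as its law. Countably many rational translates of a Vitali set cover $[0,1]$, so the preimage $A$ of one of them has positive measure. The law $f_*(\mu|A)$ has a density. By continuity of translation in $L^1$, it is not singular to its translate by a small rational $r\ne0$. But $f(A)$ and $f(A)+r$ are disjoint, so the property fails by Lemma 3.2(1).

For the last statement, such an $f$ carries $\mu$ to an extension of Lebesgue measure to $\mathcal P([0,1])$, and every such extension is atomless. ∎

Next we show that universal measurability is not necessary, even for a whole class of spaces. Let $\Delta(Y)$ be the space of subprobability measures on $Y$, with the $\sigma$-algebra generated by the evaluation maps. The recursion below is of the kind used for Orkin's non-analytic Blackwell space [16] and for Shortt's Borel-dense sets [22].

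**Theorem 5.2.** There are classes $\mathcal K_0,\mathcal K_1$ of separable spaces with the following properties.

1. Each $\mathcal K_i$ contains all universally measurable subsets of Polish spaces, and also a set $X_i\subseteq C$ that is not Lebesgue measurable.
2. Each $\mathcal K_i$ is closed under measurable subspaces, countable sums, countable products and $\Delta$.
3. Any two members of the same $\mathcal K_i$ are compatible.
4. $X_0$ and $X_1$ are incompatible.

In particular, there is no largest class that is closed under binary sums and over which the Hennessy-Milner property holds.

*Proof.* For a measure $\lambda$ on $C^\omega$, let $\mathrm{At}(\lambda)$ be the countable set of atoms of its one-dimensional marginals. For $u\in C^\omega$ put $F_\lambda(u)=\{u_n\mid n\in\omega\}\setminus\mathrm{At}(\lambda)$.

Suppose that $K\subseteq C^\omega$ is closed, $\lambda(K)>0$, and $F\subseteq C$ has size less than $\mathfrak c$. We claim that $F_\lambda(u)\cap F=\varnothing$ for some $u\in K$. If $K$ contains an atom $u$ of $\lambda$, then $F_\lambda(u)=\varnothing$. Otherwise $\lambda|K$ is atomless. The Borel relation $F_\lambda(u)\cap F_\lambda(u')\ne\varnothing$ is $\lambda\times\lambda$-null by Fubini's theorem. Mycielski's theorem [15] says that a null relation on an atomless standard probability space admits a set of size $\mathfrak c$ in which no two distinct points are related. So there are $\mathfrak c$ points of $K$ whose sets $F_\lambda(u)$ are pairwise disjoint, and one of these sets avoids $F$.

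Enumerate in type $\mathfrak c$ all triples $(\lambda_\xi,K_\xi,i_\xi)$ with $K_\xi$ closed, $\lambda_\xi(K_\xi)>0$ and $i_\xi<2$. Recursively choose $u^\xi\in K_\xi$ so that the countable sets $F_\xi=F_{\lambda_\xi}(u^\xi)$ are pairwise disjoint. Put $X_i=\bigcup\{F_\xi\mid i_\xi=i\}$. By inner regularity, for every $\lambda$,

$$X_i^\omega\text{ is }\lambda\text{-thick}\iff\mathrm{At}(\lambda)\subseteq X_i.\tag{5}$$

Taking $\lambda=\mathfrak m^\omega$ shows that the disjoint sets $X_0,X_1$ are both $\mathfrak m$-thick. They are therefore nonmeasurable and incompatible.

Fix $i$ and write $X=X_i$. We show that $X^\omega$ has the common value property. Let $f_*\mu=g_*\nu$, where $\mu,\nu$ are probability measures on $X^\omega$. Regard them as measures on $C^\omega$, and extend $f,g$ to Borel maps. By disintegration, $\mu$ and $\nu$ have a coupling $\lambda$ on $C^\omega\times C^\omega\cong C^\omega$ concentrated on $\{f(u)=g(v)\}$. Since $\mathrm{At}(\lambda)=\mathrm{At}(\mu)\cup\mathrm{At}(\nu)\subseteq X$, this set meets $X^\omega\times X^\omega$ by (5).

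Call a space *basic* if it is isomorphic to a measurable subspace of $X^\omega$. Any two basic spaces are compatible. Standard Borel spaces are basic, because $X^\omega$ contains a closed copy of $C$. Basic spaces are closed under measurable subspaces, countable products and countable sums.

They are also closed under $\Delta$. Fix $c\in X$. By the Lusin-Novikov theorem, there are Borel maps $a_n:\Delta(C^\omega)\to C$ whose values at $\lambda$ enumerate $\mathrm{At}(\lambda)\cup\{c\}$. By (5),

$$\Delta(X^\omega)\cong\{(\lambda,u)\in\Delta(C^\omega)\times X^\omega\mid u_n=a_n(\lambda)\text{ for all }n\},$$

and this space is basic. If $Y\subseteq X^\omega$ is measurable, then $\Delta(Y)$ is a measurable subspace of $\Delta(X^\omega)$.

Let $\mathcal K_i$ consist of the separable spaces on which every measure is concentrated on a basic measurable subspace. Properties 1 and 3 follow at once, as does closure under measurable subspaces and sums. For products, apply the definition to the marginals. For $\Delta(Y)$, let $M$ be a measure on it. The measure $\int\lambda\,dM(\lambda)$ is concentrated on a basic $Y_0\subseteq Y$, and then $M$ is concentrated on $\Delta(Y_0)$.

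Finally, a largest class would contain $X_0\oplus X_1$, contrary to property 4 and Theorem 4.7. ∎

The word “countable” in Proposition 4.4 cannot be improved in ZFC.

**Proposition 5.3.** Under the Continuum Hypothesis, there is a separable space over which the Zhou ordinals of LMP are exactly the countable ordinals.

*Proof.* The usual recursion under CH gives disjoint $\mathfrak m$-thick sets $V_0,V_1\subseteq C$ that meet each null set in a countable set. The space $X=V_0\oplus V_1$ lacks the common value property, so every countable ordinal occurs. It also carries a measure $m$ whose null sets are countable and whose measure algebra is separable.

Fix an LMP over $X$ and put $\Lambda_\alpha=\Sigma(R_\alpha)$. We show by induction that, for $\alpha<\omega_1$, the relation $R_\alpha$ is that of belonging to the same members of some countable family $\mathcal F_\alpha\subseteq\Lambda_\alpha$. At $0$ use the formulas, and at limits take unions.

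Given $\mathcal F_\alpha$, every $R_\alpha$-class lies in $\sigma(\mathcal F_\alpha)$. Choose a countable $\mathcal D\subseteq\Lambda_\alpha$ that is dense in $\Lambda_\alpha$ modulo $m$-null sets. Each member of $\Lambda_\alpha$ differs from a member of $\sigma(\mathcal D)$ by a countable $R_\alpha$-closed set. Hence $\Lambda_\alpha=\sigma(\mathcal F_\alpha\cup\mathcal D)$. For $\mathcal F_{\alpha+1}$ take the sets $\{x\mid\tau_a(x,Q)>q\}$, with $q$ rational and $Q$ in a countable algebra generating $\Lambda_\alpha$.

By separability of the measure algebra, there is $\gamma<\omega_1$ such that every member of $\bigcup_{\alpha<\omega_1}\Lambda_\alpha$ is almost equal to a member of $\Lambda_\gamma$. A member of $\Lambda_{\gamma+\omega}$ thus differs from one of $\Lambda_\gamma$ by a countable union of $R_{\gamma+\omega}$-classes. These classes lie in $\sigma(\bigcup_n\mathcal F_{\gamma+n})$, so the algebra $\bigcup_n\Lambda_{\gamma+n}$ generates $\Lambda_{\gamma+\omega}$.

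States related by $R_{\gamma+\omega}$ have transitions that agree on this algebra, and hence on $\Lambda_{\gamma+\omega}$. The Zhou ordinal is therefore at most $\gamma+\omega$. ∎

We finish with definable spaces. For a pointclass $\Gamma$, let $\mathrm{HM}(\Gamma)$ say that every LMP over a $\Gamma$ subset of a Polish space has the Hennessy-Milner property. It is shown in [20] that $\mathrm{HM}(\mathbf\Delta^1_2)$ fails if $V=L$.

For a real $r$, let $N_r\subseteq C$ be the union of the null Borel sets coded in $L[r]$. Its complement is the set of random reals over $L[r]$. We use the following known results; see [2, Chapter 9].

- All $\mathbf\Delta^1_2$ sets are Lebesgue measurable if and only if $N_r\ne C$ for every $r$ (Judah and Shelah [9]).
- All $\mathbf\Sigma^1_2$ sets are Lebesgue measurable if and only if $N_r$ is null for every $r$ (Solovay).
- If all $\mathbf\Sigma^1_2$ sets are measurable and $\omega_1^{L[r]}=\omega_1$ for some $r$, then there is a nonmeasurable $\mathbf\Sigma^1_3$ filter on $\omega$ containing the cofinite sets (Raisonnier [19], following Shelah [21]).
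- If an inaccessible cardinal is consistent, then so is ZFC with all projective sets measurable (Solovay [23]).

**Theorem 5.4.**

1. $\mathrm{HM}(\mathbf\Delta^1_2)$ and $\mathrm{HM}(\mathbf\Pi^1_2)$ are both equivalent to the existence of a random real over every $L[r]$.
2. $\mathrm{HM}(\mathbf\Sigma^1_2)$ is equivalent to the measurability of all $\mathbf\Sigma^1_2$ sets.
3. $\mathrm{HM}(\mathbf\Sigma^1_3)$ is equiconsistent with an inaccessible cardinal.

*Proof.* (1) If $V\subseteq C$ is a nonmeasurable $\mathbf\Delta^1_2$ set, then $V$ and its complement are both thick for the restriction of $\mathfrak m$ to some Borel set of positive measure. Their sum is a $\mathbf\Delta^1_2$ space without the common value property. So $\mathrm{HM}(\mathbf\Delta^1_2)$ gives the random reals. It remains to derive $\mathrm{HM}(\mathbf\Pi^1_2)$ from them.

We first recall Solovay's argument that a $\Sigma^1_2(r)$ set $D$ of inner measure zero is contained in $N_r$. Write $z\in D$ as “$T_{z,y}$ is well-founded for some $y$”, with $T$ a tree recursive in $r$. Let $D_\xi$ be the set of $z$ for which some $T_{z,y}$ has rank at most $\xi$. For $\xi<\omega_1^{L[r]}$, this is a null analytic set coded in $L[r]$. By Shoenfield absoluteness, it is covered by a null Borel set coded in $L[r]$.

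Suppose that $z\in D$ were random over $L[r]$. Then $\omega_1^{L[r,z]}=\omega_1^{L[r]}$, and absoluteness gives a witness $y\in L[r,z]$. This puts $z$ in one of the above sets $D_\xi$, a contradiction.

Now let $X\subseteq C$ be $\mathbf\Pi^1_2$, and suppose that $f_*\mu=g_*\nu$ for probability measures $\mu,\nu$ on $X$. Extend $f,g$ to $C$ and take a coupling of $\mu,\nu$ concentrated on $\{f(u)=g(v)\}$. It is the law under $\mathfrak m$ of a Borel map $(k,k'):C\to C\times C$ with $f\circ k=g\circ k'$.

The set $k^{-1}(C\setminus X)$ is $\mathbf\Sigma^1_2$. It has inner measure zero, since otherwise $C\setminus X$ would contain an analytic set of positive $\mu$-measure. The same holds for $k'$. Both sets therefore lie in some $N_r$. For $z\notin N_r$, the points $k(z),k'(z)$ belong to $X$, and $f(k(z))=g(k'(z))$. Thus $X$ has the common value property.

(2) If all $\mathbf\Sigma^1_2$ sets are Lebesgue measurable, then they are universally measurable by the isomorphism theorem for measures, and $\mathrm{HM}(\mathbf\Sigma^1_2)$ follows.

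Otherwise some $N_r$ is not null. It is invariant under finite changes, so it is $\mathfrak m$-thick by the zero-one law. List the null Borel sets coded in $L[r]$ as $B_\xi$, $\xi<\omega_1^{L[r]}$, following the canonical wellorder of their codes. For $u\in N_r$, let $o(u)$ be the least $\xi$ with $u\in B_\xi$. Since that wellorder is $\Sigma^1_2(r)$-good, the set

$$P=\{(u,v)\in N_r\times N_r\mid o(u)<o(v)\}$$

is $\mathbf\Sigma^1_2$. For $u\in N_r$, the section $P_u$ is $N_r$ minus a null set. By Fubini's theorem, $P$ is $\mathfrak m\times\mathfrak m$-thick. On $P$, the maps $(u,v)\mapsto(u,v)$ and $(u,v)\mapsto(v,u)$ have the same law and disjoint ranges. So $\mathrm{HM}(\mathbf\Sigma^1_2)$ fails.

(3) The statement holds when all projective sets are measurable. Conversely, assume $\mathrm{HM}(\mathbf\Sigma^1_3)$. By (2), all $\mathbf\Sigma^1_2$ sets are measurable. If $\omega_1^{L[r]}=\omega_1$ for some $r$, let $F\subseteq C$ be Raisonnier's filter. It is $\mathfrak m$-thick by the zero-one law. On $F$, the identity and complementation have the same law and disjoint ranges, contrary to Theorem 4.7. Hence $\omega_1^{L[r]}<\omega_1$ for every $r$, which makes $\omega_1$ inaccessible in $L$. ∎

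The first two statements differ. After adding $\aleph_1$ random reals to $L$, there is a random real over every $L[r]$, but the constructible reals are not null. In that model the logic characterizes bisimilarity over all $\mathbf\Pi^1_2$ spaces, some of which are nonmeasurable, and fails to do so over a $\mathbf\Sigma^1_2$ space.

## 6. Conclusion

The logical characterizations of bisimilarity and similarity, and the construction of semipullbacks, all depend on one property of the state space: equally distributed random variables must share a value. Universal measurability guarantees this property but is strictly stronger.

Several questions remain. Theorem 5.2 controls all powers of a space by a special construction, and we do not know in general whether the common value property passes from $X$ to $X\times X$. For a fixed space without the property, every countable Zhou ordinal occurs, and consistently nothing else does. It would be interesting to read off from the space which uncountable ordinals occur. Finally, Theorem 5.4 shows an asymmetry between $\mathbf\Sigma^1_2$ and $\mathbf\Pi^1_2$. We have not determined whether it persists one level higher, and in particular whether $\mathrm{HM}(\mathbf\Pi^1_3)$ requires an inaccessible cardinal.
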